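\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation}{Notation}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Qp{{\mathbb Q}_p}
\def\Zp{{\mathbb Z}_p}
\def\RC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\triv{{\mathbf 1}}
\let\iso\cong
\let\tensor\otimes
\let\lar\longrightarrow
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}

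\begin{document}

\title{Selmer lattices determine abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian variety $A$ over a number field $K$ and a finite Galois
extension $F/K$, the dual $p^\infty$-Selmer group of $A/F$ modulo torsion is a
lattice with a Galois action. We prove that the isomorphism classes of these
lattices, for one prime $p$ and varying $F$, determine $A$ up to an isogeny of
degree prime to $p$. The same holds for Mordell--Weil lattices. This settles
the integral form of a question of Parshin and Zarhin. The proof rests on a
formula that recovers the torsion of $A$ from regulator constants.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a prime $p$ and an abelian variety $A/K$. Each finite
Galois extension $F/K$, say with group $G$, gives rise to two $\Zp G$-lattices,
\begin{align*}
  M_p(A/F) &= (A(F)/\text{torsion})\tensor\Zp,\\
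  X_p(A/F) &= \Hom(\Sel_{p^\infty}(A/F),\Qp/\Zp)/\text{torsion}.
\end{align*}
They are dual to each other when the Tate--Shafarevich group is finite.
(A proof of finiteness has recently been announced, see \cite{Geh} \S1.
We do not use it.)

The underlying $\Qp G$-representations depend only on the isogeny class
of~$A$. The second one is self-dual, and T.~and V.~Dokchitser \cite{DD1} used
this to compute parities of certain sums of its multiplicities from local
invariants of $A$. In the opposite direction, one may ask how much of $A$ can
be recovered from these Galois modules. For the rational representations the
problem goes back to Parshin and Zarhin \cite{ZP}:

\begin{question}
\label{qpz}
Suppose that $A(F)\tensor\Q\iso B(F)\tensor\Q$ as $\Gal(F/K)$-modules for
all $F$; equivalently, $A$ and $B$ have the same rank over every finite
extension of $K$. Are $A$ and $B$ isogenous?
\end{question}

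We do not answer the question in this form. Our main result is a complete
answer to its analogue for lattices, which turn out to see more than the
isogeny class.

\begin{theorem}
\label{imain}
Let $A$ and $B$ be abelian varieties over a number field $K$, and let $p$ be
a prime. The following are equivalent.
\begin{enumerate}
\item There is a $K$-isogeny $A\to B$ of degree prime to $p$.
\item $X_p(A/F)\iso X_p(B/F)$ as $\Zp[\Gal(F/K)]$-modules, for every finite
Galois extension $F/K$.
\item $M_p(A/F)\iso M_p(B/F)$ as $\Zp[\Gal(F/K)]$-modules, for every finite
Galois extension $F/K$.
\end{enumerate}
\end{theorem}

\noindent
The isomorphisms in (2) and (3) are abstract. They are not required to be
compatible as $F$ varies, nor to respect heights or reduction maps. There is
no assumption on the dimensions, endomorphisms or reduction types of $A$
and~$B$.

\begin{corollary}[$=\,$Corollary \ref{coriso}]
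Suppose $A(F)/\text{\rm torsion}\iso B(F)/\text{\rm torsion}$ as Galois
modules for every finite Galois extension $F/K$. Then $A$ and $B$ are
isogenous, and they are isomorphic if $\End_K A=\Z$. In particular, an
elliptic curve over $\Q$ is determined up to isomorphism by its Mordell--Weil
lattices.
\end{corollary}

Earlier results of this kind start from data of a different nature. Khare and
Prasad \cite{KP} and Hall and Perucca \cite{HP} use the reductions of the
Mordell--Weil group modulo primes. Chiu \cite{Chi} showed that an elliptic
curve is determined up to isogeny by the orders of its $\ell$-Selmer groups
over all finite extensions, for almost all $\ell$. One prime $\ell$ is not
enough there, by the examples of Mazur and Rubin \cite{MR}. The easy
implications (1)$\Rightarrow$(2),(3) are of the type exploited by Bell
\cite{Bel} to produce non-isomorphic abelian varieties with the same
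arithmetic invariants. For the structure of $X_p(A/F)$ over a fixed field $F$,
under restrictive hypotheses, see Burns, Macias Castillo and Wuthrich
\cite{BMW}.

\medskip

In fact we need only one type of numerical invariant of the lattices. From now
on, $\Lambda(A/F)$ stands either for $M_p(A/F)$ or for
$\Hom(X_p(A/F),\Zp)$, with the same choice throughout; all statements hold
for both.

Let $\Delta\iso C_p\times C_p$. The formal sum of subgroups
$$
  \Theta=\sum_D n_D\,D=\{1\}-\sum_{|D|=p}D+p\,\Delta
$$
is a Brauer relation, that is, $\sum_D n_D\Ind_D^\Delta\triv=0$. Every
$\Zp\Delta$-lattice $\Lambda$ carries a non-degenerate $\Delta$-invariant
$\Qp$-valued pairing $\langle,\rangle$, and its {\em regulator constant\/} is
$$
  \RC(\Theta,\Lambda)=
  \prod_D\det\bigl(\tfrac1{|D|}\langle,\rangle\bigm|\Lambda^D\bigr)^{n_D}
  \ \in\ \Qp^*/\Zp^{*2},
$$
the determinants being taken on $\Zp$-bases. It does not depend on the pairing
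(\cite{DD2} Thm.~2.17), and is therefore multiplicative in direct sums.
See \cite{BdS,Tor} for regulator constants as invariants of lattices.
Given fields $K\subset k\subset L\subset F$ with $F/K$ finite Galois and
$L/k$ Galois with group $\Delta$, put
$$
  r_{L/k}(A/F)=\ord_p\RC\bigl(\Theta,\Lambda(A/F)^{\Gal(F/L)}\bigr)\ \in\ \Z.
$$

In the Selmer case, and for suitably polarised $A$, the main theorem of
\cite{DD1} expresses the parity of this integer through Tamagawa numbers and
similar local terms. The integer itself is far from being local. It counts
homomorphisms into the torsion of $A$:

\begin{theorem}[$=\,$Theorem \ref{formula}]
\label{iformula}
Let $A_1,\ldots,A_s$ be abelian varieties over $K$, and let $Q$ be a finite
$G_K$-module of $p$-power order. There are fields $K\subset k\subset L$ with
$\Gal(L/k)\iso C_p\times C_p$, and finite Galois extensions $F,F'$ of $K$
containing $L$, such that for every $A\in\{A_1,\ldots,A_s\}$,
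$$
  r_{L/k}(A/F')-r_{L/k}(A/F)=2\ord_p\bigl|\Hom_{G_K}(Q,A[p^\infty])\bigr|.
$$
\end{theorem}

This leads to a stronger form of Theorem \ref{imain}.

\begin{theorem}
\label{ibounded}
Suppose $r_{L/k}(A/F)-r_{L/k}(B/F)$ is bounded as $k$, $L$ and $F$ vary.
Then there is a $K$-isogeny $A\to B$ of degree prime to $p$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{iformula} to $A$, $B$ and $Q^{\oplus j}$, and let
$j\to\infty$. The right-hand side is proportional to $j$, so
$$
  |\Hom_{G_K}(Q,A[p^\infty])|=|\Hom_{G_K}(Q,B[p^\infty])|
$$
for every $Q$. We now use a counting argument of Lov\'asz \cite{Lov}.
Sorting homomorphisms by their kernels, induction on $|Q|$ shows that $Q$ has
as many injections into $A[p^\infty]$ as into $B[p^\infty]$. So $A[p^j]$ and
$B[p^j]$ embed into each other, and are isomorphic, for every $j$. The
isomorphisms form an inverse system of non-empty finite sets, whence
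$T_pA\iso T_pB$ as $G_K$-modules. By Faltings' theorem (recalled in \S2), such
an isomorphism is congruent modulo $p$ to the map induced by some
$f\in\Hom_K(A,B)$. Then $f$ is bijective on $p$-adic Tate modules, so it is an
isogeny of degree prime to~$p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{imain}]
An isogeny of degree $d$ prime to $p$ has an inverse up to multiplication
by $d\in\Zp^*$, so (1) implies (2) and (3). Conversely, each of (2) and (3)
gives $r_{L/k}(A/F)=r_{L/k}(B/F)$ for all $k,L,F$, for the corresponding
meaning of $\Lambda$, and Theorem \ref{ibounded} applies.
\end{proof}

The difficulty with Question \ref{qpz} is that, while it is easy to construct
fields over which $A$ has many points, we cannot exclude further points on
$A$ or $B$ over them. For lattices this can be circumvented. We fix one field
$L$ with many points and then vary $F$ over Kummer extensions of it. Taking
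$\Gal(F/L)$-invariants removes the new points of $F$, but retains the
divisibility that the points of $L$ have acquired in $F$. In \S2 we show that
this divisibility can be prescribed exactly. In particular it can be held
fixed on the unknown part of $\Lambda(A/L)$, which then cancels between $F$
and~$F'$. Theorem \ref{iformula} is deduced in \S3, and Examples
\ref{ex1}--\ref{ex3} apply it to varieties that ranks or $p$-Selmer groups
do not separate.

\begin{notation}
We keep the following conventions.

\smallskip\noindent
\begin{tabular}{ll}
$K$, $G_K$       & a number field and its absolute Galois group\cr
$p$              & a prime number\cr
$T_pA$           & the $p$-adic Tate module of $A$\cr
$\Lambda(A/F)$   & $M_p(A/F)$ or $\Hom(X_p(A/F),\Zp)$, as above\cr
$\cL(A/F)$       & $\Lambda(A/F)\tensor_{\Zp}\Qp$\cr
$\rho$           & the representation $\{a\in\Qp^n : \sum a_i=0\}$ of $S_n$
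\end{tabular}

\smallskip\noindent
A lattice {\em in\/} a $\Qp$-vector space is always of full rank, and Galois
cohomology is continuous cohomology. If $N'\subset N$ are lattices in the same
space, we view $\Hom(N,T)$ as a sublattice of $\Hom(N',T)$ by restriction.
\end{notation}

\section{Selmer lattices in Kummer extensions}

Let $C/K$ be a non-zero abelian variety, and write
\begin{gather*}
  T=T_pC,\qquad V=T\tensor\Qp,\qquad E=\End_K(C)\tensor\Qp,\\
  K_\infty=K(C[p^\infty]),\qquad \Gamma=\Gal(K_\infty/K)\subset\GL(T).
\end{gather*}
Our aim here is the following description.

\begin{theorem}
\label{kummer}
Let $L/K$ be a finite Galois extension with group $G$, such that
$L\cap K_\infty=K$. Let $\Gamma\times G$ act on
$$
  U=\Hom_E(\cL(C/L),V)\qquad\text{by}\qquad
  ((\gamma,g)u)(c)=\gamma\,u(g^{-1}c).
$$
For every $\Gamma\times G$-stable lattice $\cN$ in $U$ there is a finite
Galois extension $F/K$ containing $L$, and an isomorphism
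$$
  \Lambda(C/F)^{\Gal(F/L)}\ \iso\ \Hom_\Gamma(\cN,T)
$$
of $\Zp G$-lattices that commutes with $\End_K(C)$.
\end{theorem}

We rely on two known results. By Faltings \cite{Fal}, $V$ is a semisimple
representation of $\Gamma$, and
$$
  \Hom_K(A,B)\tensor\Zp=\Hom_{G_K}(T_pA,T_pB)
$$
for all abelian varieties $A,B$ over $K$. In particular, the semisimple
algebra $E$ equals $\End_\Gamma(V)$. By Bogomolov \cite{Bog}, $\Gamma$
contains a scalar $\lambda\ne1$.

\begin{lemma}
\label{cohom}
For a finite extension $F/K$, the space $\cL(C/F)$ is naturally an
$E$-submodule of $H^1(F,V)$, and
$$
  \Lambda(C/F)=\ker\bigl(\cL(C/F)\lar H^1(F,V/T)\bigr).
$$
If $K\subset L\subset F$ and $F/L$ is Galois, restriction identifies
$\cL(C/L)$ with $\cL(C/F)^{\Gal(F/L)}$. Hence
$$
  \Lambda(C/F)^{\Gal(F/L)}=\ker\bigl(\cL(C/L)\lar H^1(F,V/T)\bigr).
$$
\end{lemma}

\begin{proof}
Let $S\subset H^1(F,T)$ be $C(F)\tensor\Zp$ in the Mordell--Weil case, and
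$\varprojlim\Sel_{p^j}(C/F)$ in the Selmer case. Then $S$ modulo torsion is
$\Lambda(C/F)$. In the Selmer case this follows by passing to the limit in
$$
  0\lar C(F)[p^\infty]/p^j\lar\Sel_{p^j}(C/F)\lar
  \Sel_{p^\infty}(C/F)[p^j]\lar0 .
$$
So $\cL(C/F)=S\tensor\Qp\subset H^1(F,V)$.

By the Kummer sequence, $H^1(F,T)/S$ embeds into the Tate module of
$H^1(F,C)$, respectively of $\prod_vH^1(F_v,C)$. It is therefore torsion-free.
Thus an element of $S\tensor\Qp$ lies in $\Lambda(C/F)$ if and only if it
comes from $H^1(F,T)$, that is, if and only if it dies in $H^1(F,V/T)$.

Finally, $H^1(L,V)=H^1(F,V)^{\Gal(F/L)}$, and the subspaces $\cL$ are
preserved by restriction and corestriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
Write $\cL=\cL(C/L)$ and $L_\infty=LK_\infty$, so that
$\Gal(L_\infty/K)=\Gamma\times G$. The evaluation map
$$
  \ev:\ \cL\lar\Hom_\Gamma(U,V),\qquad \ev(c)(u)=u(c),
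$$
commutes with $G$ and with $E$. It is bijective: the same map is defined for
any finitely generated $E$-module in place of $\cL$, it is bijective for the
module $E$ because $\End_\Gamma(V)=E$, and every such module is a direct
summand of a free one.

As $G_{L_\infty}$ acts trivially on $V$, a class $c\in\cL$ restricts to a
homomorphism $G_{L_\infty}\to V$. We get a continuous homomorphism
$$
  \phi:\ G_{L_\infty}\lar U,\qquad \phi(\sigma)(c)=c(\sigma).
$$
The formula $(xc)(\sigma)=x\,c(x^{-1}\sigma x)$ for the action of $x\in G_K$
on cocycles shows that $\phi(x\sigma x^{-1})=x\,\phi(\sigma)$. So the image
$U_0$ of $\phi$ is a compact, hence finitely generated, $\Zp$-submodule of
$U$, stable under $\Gamma\times G$.

We claim that $U_0$ spans $U$; this is the standard argument of Kummer theory
for abelian varieties, as in Ribet \cite{Rib}. As a representation of
$\Gamma$, the space $U$ embeds into a power of $V$. If $U_0$ did not span it,
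semisimplicity would give a non-zero $\Gamma$-map $U\to V$ that kills $U_0$.
This map is $\ev(c)$ for some $c\ne0$, and a cocycle representing $c$ vanishes
on $G_{L_\infty}$. It therefore factors through $\Gal(L_\infty/L)=\Gamma$.
From $c(\lambda\gamma)=c(\gamma\lambda)$ we obtain
$$
  (\lambda-1)\,c(\gamma)=(\gamma-1)\,c(\lambda)\qquad(\gamma\in\Gamma),
$$
so $c$ is a coboundary, a contradiction.

Multiplying $\cN$ by a power of $p$ does not change the isomorphism class of
$\Hom_\Gamma(\cN,T)$, so by the claim we may suppose that $\cN\subset U_0$.
Then $\phi^{-1}(\cN)$ is a closed normal subgroup of $G_K$. Its fixed field
$F_\infty$ contains $L_\infty$, and $\phi(G_{F_\infty})=\cN$. A class
$c\in\cL$ dies in $H^1(F_\infty,V/T)=\Hom(G_{F_\infty},V/T)$ precisely when
$u(c)\in T$ for all $u\in\cN$. In other words, $\ev$ induces an isomorphism
$$
  \ker\bigl(\cL\to H^1(F_\infty,V/T)\bigr)\ \iso\ \Hom_\Gamma(\cN,T).
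$$
In particular this kernel is finitely generated over $\Zp$. Since $V/T$ is
discrete, its generators already die in $H^1(F,V/T)$ for some finite Galois
extension $F/K$ with $L\subset F\subset F_\infty$. The kernels for $F$ and for
$F_\infty$ then coincide, and Lemma \ref{cohom} finishes the proof.
\end{proof}

To use the theorem we need a field $L$ for which a large part of $U$ is known.

\begin{lemma}
\label{points}
Let $m\ge1$. There is a positive integer $n$ divisible by $2p$, and a Galois
extension $L/K$ with group $S_n$ and $L\cap K_\infty=K$, such that $\cL(C/L)$
contains $E^m\tensor\rho$ as an $E[S_n]$-submodule.
\end{lemma}

\begin{proof}
Take a smooth, projective, geometrically connected curve $Y\subset C^m$
over $K$ whose Jacobian surjects onto $C^m$ (\cite{Mil} Thm.~10.1 and its
proof). Thus a homomorphism $C^m\to C$ that is constant on $Y$ is zero. Embed
$Y$ in projective space by a line bundle of degree $n$ divisible by $2p$. A
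general pencil of hyperplanes over $K$ defines a simply branched map
$t:Y\to\PP^1$ of degree $n$. Its geometric monodromy group is transitive and
generated by transpositions, so it is $S_n$. Hence the Galois closure $\Omega$
of $K(Y)/K(t)$ has group $S_n$ and is regular over $K$. Let
$y_1,\ldots,y_n\in Y(\Omega)$ be the points of the generic fibre of $t$, which
are permuted by $S_n$ in the natural way.

Consider the map of $\End_K(C)[S_n]$-modules
$$
  \Bigl\{(h_i)\in\Hom_K(C^m,C)^n : \sum_i h_i=0\Bigr\}\lar C(\Omega),
  \qquad (h_i)\longmapsto\sum_i h_i(y_i).
$$
It is injective. Indeed, suppose that $\sum h_i(y_i)=0$, fix $i\ne j$ and put
$h=h_i-h_j$. Applying the transposition $(i\,j)$ and subtracting, we find
$h(y_i)=h(y_j)$. By double transitivity all the points
$h(y_1),\ldots,h(y_n)$ are equal, so they lie in $C(K(t))=C(K)$. Then $h$ is
constant on $Y$, and $h=0$. So the $h_i$ are all equal, and as their sum is
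zero, they vanish.

Now specialise $t$ to an element $t_0\in K$. The extension $K_\infty/K$ is
finitely ramified, so by Hermite's theorem its subextensions of degree at most
$n!$ generate a number field $K'$. By Hilbert's irreducibility theorem
(\cite{Se2} \S\S3.2--3.4), for $t_0$ outside a thin set $\Omega$ specialises
to an $S_n$-extension $L/K$ that is linearly disjoint from $K'$. For these,
$L\cap K_\infty=K$.

N\'eron's theorem (\cite{Se1} \S11.1) states that, for an abelian variety
over $K(t)$, the specialisation map on $K(t)$-points is injective for $t_0$
outside a thin set. Applied to the Weil restriction of $C$ from $\Omega$ to
$K(t)$, it shows that we can also make $C(\Omega)\to C(L)$ injective. This map
commutes with $S_n$ and $\End_K(C)$. Tensoring with $\Qp$, we obtain
$$
  E^m\tensor\rho\ \hookrightarrow\ C(L)\tensor\Qp\ \subset\ \cL(C/L).
  \qedhere
$$
\end{proof}

\begin{corollary}
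\label{summand}
Let $m\ge1$, and let $n$ and $L$ be as in Lemma \ref{points}. There is a
$\Zp S_n$-lattice $\Lambda_0$, with a commuting action of $\End_K(C)$, that
has the following property. For every $\Gamma\times S_n$-stable lattice $\cN$
in $V^m\tensor\rho$ there is a finite Galois extension $F/K$ containing $L$
such that
$$
  \Lambda(C/F)^{\Gal(F/L)}\ \iso\ \Hom_\Gamma(\cN,T)\oplus\Lambda_0,
$$
compatibly with $S_n$ and $\End_K(C)$.
\end{corollary}

\begin{proof}
The algebra $E[S_n]$ is semisimple, so $E^m\tensor\rho$ is a direct summand of
$\cL(C/L)$. As $\rho$ is self-dual, $U\iso(V^m\tensor\rho)\oplus U'$ for some
representation $U'$ of $\Gamma\times S_n$. This group is compact, so we may
fix a stable lattice $\cN_0$ in $U'$. Put $\Lambda_0=\Hom_\Gamma(\cN_0,T)$ and
apply Theorem \ref{kummer} to $\cN\oplus\cN_0$.
\end{proof}

\noindent
We know nothing about $\Lambda_0$, not even its rank, except that it does not
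depend on $\cN$.

\section{Regulator constants and torsion points}

We can now prove the formula announced in the introduction.

\begin{theorem}[$=\,$Theorem \ref{iformula}]
\label{formula}
Let $A_1,\ldots,A_s$ be abelian varieties over $K$, and let $Q$ be a finite
$G_K$-module of $p$-power order. There are fields $K\subset k\subset L$ with
$\Gal(L/k)\iso C_p\times C_p$, and finite Galois extensions $F,F'$ of $K$
containing $L$, such that for every $A\in\{A_1,\ldots,A_s\}$,
$$
  r_{L/k}(A/F')-r_{L/k}(A/F)=2\ord_p\bigl|\Hom_{G_K}(Q,A[p^\infty])\bigr|.
$$
\end{theorem}

\begin{proof}
We may suppose that $C=A_1\times\cdots\times A_s$ is non-zero, and we use the
notation of \S2 for it. Lemma \ref{index} below attaches to $Q$ an integer $m$
and lattices $pN\subset N'\subset N$ in $V^m$. Take $n$, $L$ and $\Lambda_0$
as in Corollary \ref{summand} for this $m$. Lemma \ref{root} below defines a
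subgroup $\Delta\iso C_p\times C_p$ of $S_n$, and stable lattices $\cN(N)$ and
$\cN(N')$ in $V^m\tensor\rho$. Let $k=L^\Delta$, and let $F$ and $F'$ be the
fields that Corollary \ref{summand} gives for $\cN(N)$ and $\cN(N')$.

If $e\in\End_K(C)$ is the projector onto the factor $A$, then
\begin{align*}
  \Lambda(A/F)^{\Gal(F/L)}&\iso\Hom_\Gamma(\cN(N),T_pA)\oplus e\Lambda_0,\\
  \Lambda(A/F')^{\Gal(F'/L)}&\iso\Hom_\Gamma(\cN(N'),T_pA)\oplus e\Lambda_0.
\end{align*}
Regulator constants are multiplicative, so the contribution of $e\Lambda_0$
cancels. By Lemma \ref{root} and then Lemma \ref{index},
\begin{align*}
  r_{L/k}(A/F')-r_{L/k}(A/F)
  &=2\ord_p\,[\Hom_\Gamma(N',T_pA):\Hom_\Gamma(N,T_pA)]\\
  &=2\ord_p|\Hom_{G_K}(Q,A[p^\infty])|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{index}
Let $Q$ be a finite $G_K$-module of $p$-power order. There are $m\ge1$ and
$\Gamma$-stable lattices $N,N'$ in $V^m$ with $pN\subset N'\subset N$, such
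that for every direct factor $A$ of $C$,
$$
  [\Hom_\Gamma(N',T_pA):\Hom_\Gamma(N,T_pA)]=|\Hom_{G_K}(Q,A[p^\infty])|.
$$
\end{lemma}

\begin{proof}
Let $R$ be the image of $\Zp[G_K]\to\End_{\Zp}(T)$, and $\mathfrak a$ its
kernel. Since $\mathfrak a$ kills $A[p^\infty]$, we may replace $Q$ by
$Q/\mathfrak aQ$. So we can write $Q=P/P'$, where $P$ is a non-zero free
$R$-module of finite rank.

An element of $\Hom_\Gamma(P',T_pA)$ extends uniquely to a $\Gamma$-map
$P\to T_pA\tensor\Qp$, and so induces a map $Q\to A[p^\infty]$. This gives a
sequence
$$
  0\lar\Hom_\Gamma(P,T_pA)\lar\Hom_\Gamma(P',T_pA)\lar
  \Hom_{G_K}(Q,A[p^\infty])\lar0,
$$
which is exact, on the right because $P$ is free over $R$.

Choose $j\ge1$ with $p^jQ=0$, and put $P_i=P'+p^iP$. Then $P_0=P$, $P_j=P'$
and $pP_i\subset P_{i+1}\subset P_i$. As a left $R$-module, $R\tensor\Qp$ is
contained in $\End_{\Qp}(V)\iso V^{\dim V}$. By semisimplicity,
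$(P\tensor\Qp)^j$ is therefore a direct summand of some $V^m$. Let $Z$ be a
stable lattice in a complement, and set
$$
  N=P_0\oplus\cdots\oplus P_{j-1}\oplus Z,\qquad
  N'=P_1\oplus\cdots\oplus P_j\oplus Z.
$$
The index for the pair $(N,N')$ is the product of those for the pairs
$(P_i,P_{i+1})$. This telescopes to the index for $(P,P')$, which was computed
above.
\end{proof}

The next lemma converts this index into a regulator constant. It exploits the
fact that for $p\mid n$ there are $S_n$-lattices strictly larger than the root
lattice of type $A_{n-1}$ and contained in its dual.

\begin{lemma}
\label{root}
Suppose $2p\mid n$. Let $\Delta=\langle a,b\rangle<S_n$, where $a$ and $b$ are
products of disjoint $p$-cycles with supports $\{1,\ldots,\frac n2\}$ and
$\{\frac n2+1,\ldots,n\}$. Fix a $\Gamma$-stable lattice $N$ in $V^m$. For a
stable lattice $N'$ with $pN\subset N'\subset N$, put
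$$
  \cN(N')=\Bigl\{(x_i)\in(V^m)^n : \sum_i x_i=0,\ \ x_i-x_j\in N,\ \
  px_i\in N'\ \text{ for all }i,j\Bigr\}.
$$
This is a $\Gamma\times S_n$-stable lattice in $V^m\tensor\rho$, and for
every $\Gamma$-lattice $T'$,
$$
  \ord_p\frac{\RC\bigl(\Theta,\Hom_\Gamma(\cN(N'),T')\bigr)}
             {\RC\bigl(\Theta,\Hom_\Gamma(\cN(N),T')\bigr)}
  =2\ord_p\,[\Hom_\Gamma(N',T'):\Hom_\Gamma(N,T')].
$$
\end{lemma}

\begin{proof}
Stability is clear. The module $\cN(N')$ contains the lattice $N_0$ of vectors
in $N^n$ with sum zero. As $p\mid n$, it also contains
$$
  w(y)=\tfrac1p\bigl((1-n)y,\,y,\ldots,y\bigr)\qquad(y\in N').
$$
These generate it, because $x-w(px_1)\in N_0$ for every $x\in\cN(N')$. In
particular it is a lattice.

Write $H=\Hom_\Gamma(N,T')$ and $H'=\Hom_\Gamma(N',T')$, so that
$pH\subset pH'\subset H$. Every $\Gamma$-map $V^m\tensor\rho\to T'\tensor\Qp$
has the form $(x_i)\mapsto\sum h_i(x_i)$ with $h_i\in H\tensor\Qp$, and the
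$h_i$ are unique up to adding a common element. It sends $N_0$ into $T'$ if
and only if all the $h_i$ can be chosen in $H$. With such a choice, its value
at $w(y)$ is congruent to $\frac1p\sum_ih_i(y)$ modulo $T'$. So it sends
$\cN(N')$ into $T'$ if and only if, in addition, $\sum h_i\in pH'$.

Embed $H$ diagonally in $H^n$, and let
$$
  \epsilon:\ H^n/H\lar H/pH,\qquad (h_i)\longmapsto\textstyle\sum_i h_i,
$$
which is well defined because $p\mid n$. We have shown that
\begin{align*}
  \Lambda'&:=\Hom_\Gamma(\cN(N'),T')=\epsilon^{-1}(pH'/pH),\\
  \Lambda&:=\Hom_\Gamma(\cN(N),T')=\ker\epsilon .
\end{align*}

Let $D$ be a subgroup of $\Delta$. Since $H^1(D,H)=\Hom(D,H)=0$, every
$D$-invariant element of $H^n/H$ is represented by a vector that is constant
on the orbits of $D$. Hence $\epsilon$ maps $(H^n/H)^D$ onto $H/pH$ if $D$ has
a fixed point in $\{1,\ldots,n\}$. Otherwise all orbits have length divisible
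by $p$, and the image is zero. The subgroups with a fixed point are $\{1\}$,
$\langle a\rangle$ and $\langle b\rangle$, so
$$
  [\Lambda'^D:\Lambda^D]=
  \begin{cases}
    [H':H] & \text{if } D=\{1\},\ \langle a\rangle\text{ or }\langle b\rangle,\\
    1      & \text{otherwise.}
  \end{cases}
$$
The coefficients of these three subgroups in $\Theta$ are $1$, $-1$ and $-1$.
Computing both regulator constants with the same pairing, we conclude that
$$
  \ord_p\frac{\RC(\Theta,\Lambda')}{\RC(\Theta,\Lambda)}
  =-2\sum_D n_D\ord_p\,[\Lambda'^D:\Lambda^D]=2\ord_p\,[H':H].
  \qedhere
$$
\end{proof}

Theorems \ref{imain}, \ref{iformula} and \ref{ibounded} are now proved.

\begin{corollary}
\label{coriso}
Suppose $A(F)/\text{\rm torsion}\iso B(F)/\text{\rm torsion}$ as Galois
modules for every finite Galois extension $F/K$. Then $A$ and $B$ are
isogenous, and they are isomorphic if $\End_K A=\Z$. In particular, an
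elliptic curve over $\Q$ is determined up to isomorphism by its Mordell--Weil
lattices.
\end{corollary}

\begin{proof}
By Theorem \ref{imain}, for every $p$ there is an isogeny $A\to B$ of degree
prime to $p$. If $\End_KA=\Z$, then $\Hom_K(A,B)$ is generated by one isogeny.
Its degree is prime to every $p$, so it is an isomorphism. An elliptic curve
over $\Q$ has no endomorphisms defined over $\Q$ other than the integers.
\end{proof}

We end with three situations in which the lattices separate abelian varieties
that coarser invariants do not.

\begin{example}
\label{ex1}
Let $K=\Q$ and $p=5$, and consider the three elliptic curves of conductor 11,
$$
  A_1=X_1(11),\qquad A_2=X_0(11),\qquad A_3=A_2/A_2(\Q)[5].
$$
Being isogenous, they have the same Selmer representation over every Galois
extension of $\Q$. Their Galois-stable subgroups of order 5 are $\Z/5\Z$ for
$A_1$, both $\Z/5\Z$ and $\mu_5$ for $A_2$, and $\mu_5$ for $A_3$. Theorem
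\ref{formula} with $Q=\Z/5\Z\oplus\mu_5\oplus\mu_5$ gives fields for which
$$
  r_{L/k}(A_i/F')-r_{L/k}(A_i/F)=2,\ 6,\ 4\qquad\text{for }i=1,\ 2,\ 3.
$$
So any two of the curves have non-isomorphic lattices over $F$ or over $F'$.
\end{example}

\begin{example}
\label{ex2}
Let $A$ and $B$ be the elliptic curves 1026N1 and 1026O1 in Cremona's tables.
Mazur and Rubin \cite{MR} showed that $\Sel_7(A/F)\iso\Sel_7(B/F)$ for every
number field $F$, although $A$ and $B$ are not isogenous. By Theorem
\ref{imain}, there is a Galois extension $F/\Q$ with
$X_7(A/F)\not\iso X_7(B/F)$. By Theorem \ref{ibounded}, the difference
$r_{L/k}(A/F)-r_{L/k}(B/F)$ is even unbounded.
\end{example}

\begin{example}
\label{ex3}
Let $p=3$ and $A_0=X_1(11)$, so that $\Gal(\Q(A_0[3])/\Q)=\GL_2(\F_3)$. As in
the last example of \cite{DD1}, the subgroups
$$
  U_1=\begin{pmatrix}1&*\\0&*\end{pmatrix},\qquad
  U_2=\begin{pmatrix}*&*\\0&1\end{pmatrix}
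$$
induce isomorphic rational permutation representations. Let $K_i$ be the fixed
field of $U_i$, and $A_i$ the Weil restriction of $A_0$ from $K_i$ to $\Q$.
Then $A_1$ and $A_2$ are isogenous abelian varieties of dimension 8. However,
$$
  \Hom_{G_\Q}(\Z/3\Z,A_i[3^\infty])=A_0[3]^{U_i}
$$
has order 3 for $i=1$ and is trivial for $i=2$. So for suitable fields,
$$
  r_{L/k}(A_1/F')=r_{L/k}(A_1/F)+2,\qquad
  r_{L/k}(A_2/F')=r_{L/k}(A_2/F).
$$
Thus the Selmer lattices distinguish the arithmetically equivalent fields
$K_1$ and $K_2$, which the Selmer ranks of $A_1$ and $A_2$ cannot do.
\end{example}

\end{document}
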